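\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\bn}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{trace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Maximal continuation and a Weyl law for the two-variable zeta functions of the Farey map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
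Bonanno and Isola continued the two-variable Selberg and Ruelle zeta functions $Z(q,z)$ and $\zeta(q,z)$ of the Farey map to $\Re q>0$, $z\notin[1,\infty)$. We continue them to all complex $q$ and to the universal cover of $\C\setminus\{0,1\}$, and for every $q$ we determine their Riemann surface in $z$. For $z\ne0,\pm1$ the function $Z(\cdot,z)$ is entire of order exactly two and has $\asymp R^2$ zeros in $|q|\le R$. A positive proportion of these lie well inside the second quadrant, which excludes a functional equation of Selberg type. Nevertheless, for all $z$ outside a set of capacity zero, the zeros near the imaginary axis obey the Weyl law $T^2/12$ of the modular surface.
\end{abstract}

\section{Introduction}

Mayer \cite{Ma} wrote the Selberg zeta function of $PSL(2,\Z)$ as a product of two Fredholm determinants attached to the Gauss map, and continued both to the whole plane of the inverse temperature $q$. The Gauss map is induced from the Farey map, and the return time can be recorded by a second variable $z$ \cite{PS,Is}. This gives operators $\QQ_{q,z}$, a Selberg zeta function $Z(q,z)$ and a Ruelle zeta function $\zeta(q,z)$. The main theorem of Bonanno and Isola \cite[Theorem 4.6]{BI} expresses both functions through the determinants $D_\pm(q,z)=\det(1\mp\QQ_{q,z})$, and so continues them to $\Re q>0$, $z\notin[1,\infty)$. Here we find the maximal domain to which this theorem extends, and we study the growth and the zeros of the continued functions.

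Our first subject is the continuation. Rugh \cite{Ru} showed, for analytic maps with a neutral fixed point, that a regularised determinant can be continued across the cut from either side. For the Farey map and real $q$, Prellberg \cite{Pr} expressed the matrix elements of an induced operator by polylogarithms. Fedosova and Pohl \cite{FP} used the Lerch transcendent to continue Selberg zeta functions twisted by representations. In Section \ref{s:op} we decompose $\QQ_{q,z}$ by an Abel--Plana formula. This gives an operator version of the known monodromy of the Lerch transcendent \cite{LL}, together with estimates which are uniform in $q$. In Section \ref{s:cont} we deduce the continuation to all $q$ and to the universal cover of $\C\setminus\{0,1\}$ (Theorem \ref{t:cont}). We then decide exactly which branches coincide, and show that all but the principal one are singular at $z=0$ (Theorem \ref{t:surface}). In particular $\zeta(q,\cdot)$ is algebraic only for $q=0$.

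The second subject is the dependence on $q$. For $z\neq\pm1$ the weight which $z$ gives to a closed geodesic does not come from a character of the modular group, so the Selberg trace formula does not apply. We use singular values instead, as was done for other groups in \cite{GLZ,NPS}. In Section \ref{s:growth} we prove that $\log|D_\pm|\le C(1+|q|^2)$, and near the imaginary axis we obtain a bound with the exact leading constant (Proposition \ref{p:sharp}). Section \ref{s:neg} gives a quadratic lower bound at the negative integers. It uses the invariant spaces of polynomials studied in \cite{CM,Pr,BGI} and the algebra behind the Ihara--Bass formula \cite{Ba}.

In Section \ref{s:zeros} we count zeros. For every $z\neq0,\pm1$ there are $\asymp R^2$ of them in $|q|\le R$, and a positive proportion stay at a positive angle from both axes (Theorem \ref{t:sector}). Our last result, Theorem \ref{t:weyl}, says that for $z$ outside a set of capacity zero the number of zeros of $Z(\cdot,z)$ with $(\Re q)^2\le\Im q\le T$ is $T^2/12+O(T^{3/2}\log^5T)$. The step from a sharp upper bound and one extremal example to almost all parameters is due to Christiansen \cite{Ch} and Dinh and Vu \cite{DV}, who used it for Schr\"odinger resonances. Our extremal example is $z=-1$. We do not know whether the exceptional set is empty.

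\section{Induced operators at arbitrary complex temperature}\label{s:op}

Let
$$
\Omega=\{|x-1|<\tfrac32\},\qquad \Omega_0=\{|x-1|<1\},\qquad \Omega_1=\{|x-1|\le\tfrac54\},
$$
and let $\HH$ be the Hilbert space of square integrable holomorphic functions on $\Omega$. For $f\in\HH$ and $q\in\C$ put $h_f(u)=u^{-2q}f(1/u)$. We have $1/u\in\Omega_0$ if $\Re u>\frac12$, and $1/u\in\Omega_1$ if $|u|\ge4$. So $h_f$ is holomorphic for $\Re u>\frac12$ and continues along every path in $|u|\ge4$. The induced operators of \cite{BI} are
\begin{equation}\label{e:Q}
\QQ_{q,z}=\sum_{n\ge1}z^nN_n,\qquad (N_nf)(x)=h_f(x+n),\qquad |z|<1 .
\end{equation}

Recall that the singular value $s_{j+1}(A)$ is the least norm of a restriction of $A$ to a subspace of codimension at most $j$, and that $|\det(1\mp A)|\le\prod_j(1+s_j(A))$ \cite{Si}. Let $\tn A$ be the least constant such that $\sup_\Omega|Af|\le\tn A\sup_{\Omega_1}|f|$. Applying the Schwarz lemma on $|x-1|\le1.4$ to functions which vanish to order $j$ at $1$, we get
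\begin{equation}\label{e:sv}
s_j(A)\le C\,\tn A\,\theta^j,\qquad \theta=0.9 .
\end{equation}
In particular $\tn{\cdot}$ dominates the trace norm.

Let $\Sigma$ be the universal cover of $\C\setminus\{0,1\}$, with base point $\frac12$. We write $z$ both for a point of $\Sigma$ and for its projection. The functions
$$
w=\log z,\qquad \tau_k=-w-2\pi ik,\qquad \log\tau_k\qquad(k\in\Z)
$$
are holomorphic on $\Sigma$. At the base point we take $w$ real and $|\arg\tau_k|<\frac\pi2$.

\begin{proposition}\label{p:dec}
The family $\QQ_{q,z}$ extends to a holomorphic family of trace class operators on $\C\times\Sigma$. For every compact $\Sigma_0\subset\Sigma$ there are $C$ and $K_0\ge1$ such that, for $z\in\Sigma_0$, $q\in\C$ and all integers $m\ge3$, $K\ge K_0$,
\begin{equation}\label{e:dec}
\QQ_{q,z}=\sum_{n\le m}z^nN_n+\FF+\RR,
\end{equation}
where $\FF$ has rank at most $2K+1$ and
\begin{equation}\label{e:rem}
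\sup_\Omega|\RR f|\le e^{C(m+K)}\sup_{m\le\Re u\le m+3}e^{-K|\Im u|}\,|h_f(u)| .
\end{equation}
\end{proposition}

\begin{proof}
Put $\nu_0=m+\frac12$ and $g(\nu)=e^{w\nu}h_f(x+\nu)$. Suppose first that $\Re w<0$ and $|\Im w|\le K$. By the residue theorem
$$
\sum_{n>m}g(n)=\int_{\gamma_+}\frac{e^{2\pi i\nu}g(\nu)}{1-e^{2\pi i\nu}}\,d\nu+\int_{\gamma_-}\frac{g(\nu)}{1-e^{-2\pi i\nu}}\,d\nu,
$$
where $\gamma_\pm$ run from $\nu_0$ to $+\infty$ just above and just below the real axis. We split off the first terms of the two geometric series and make the remaining paths vertical. This gives
\begin{equation}\label{e:plana}
\sum_{n>m}g(n)=\sum_{|k|\le K}\int_{x+\nu_0}^{\infty}e^{-\tau_k(u-x)}h_f(u)\,du+\sum_\pm\int_{\nu_0}^{\nu_0\pm i\infty}\frac{e^{\pm2\pi i(K+1)\nu}}{1-e^{\pm2\pi i\nu}}\,g(\nu)\,d\nu .
\end{equation}
With $u_0=m+\frac32$, set
\begin{equation}\label{e:F}
(\FF f)(x)=\sum_{|k|\le K}\ell_k(f)\,e^{\tau_kx},\qquad \ell_k(f)=\int_{u_0}^\infty e^{-\tau_ku}h_f(u)\,du .
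\end{equation}
Let $\RR f$ be the rest of \eqref{e:plana}. It consists of the integrals over the segment $[x+\nu_0,u_0]$ and of the two vertical integrals, and it only involves $h_f$ on the strip $m\le\Re u\le m+3$. On the segment $|u-x-\nu_0|\le\frac32$, so the exponential factor is at most $e^{C(m+K)}$. For $\nu=\nu_0\pm iv$ the denominators are at least $1$, and $|e^{w\nu\pm2\pi i(K+1)\nu}|\le e^{Cm-(K+1)v}$. These bounds do not use the sign of $\Re w$. So $\RR$ is holomorphic in $(q,w)$ for $|\Im w|<K$ and satisfies \eqref{e:rem}.

To continue $\ell_k$, write $\arg\tau_k=\vartheta\in\mathbb R$. Integrate along the circle $|u|=u_0$ from argument $0$ to argument $-\vartheta$, and then along the ray of argument $-\vartheta$. The result is entire in $q$ and $\log\tau_k$. Hence the right side of \eqref{e:dec} is holomorphic for $\tn\cdot$ on every domain of $\Sigma$ which contains the base point and on which $|\Im w|<K$. By the identity theorem it does not depend on $m$ and $K$.
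\end{proof}

Continuing \eqref{e:Q} through the strip $0<\Im w<2\pi$, we obtain the \emph{principal branch}, which is holomorphic on $\C\times(\C\setminus[1,\infty))$.

Now consider any point of $\Sigma$ above $z\in(0,1)$. After shifting the index $k$ we may take $w$ real. Then $\arg\tau_k$ exceeds its principal value by $2\pi n_k$, where $\bn=(n_k)_{k\in\Z}$ is a finitely supported sequence of integers. The $n_k$ are winding numbers in the $w$-plane about the points $-2\pi ik$, so every such sequence occurs. We mark the corresponding branch by a superscript $\bn$.

\begin{proposition}\label{p:mono}
For $f(x)=\sum_jf_jx^j$ put
$$
\beta_\tau(f)=\sum_{j\ge0}\frac{f_j\,(-\tau)^j}{\Gamma(2q+j)},\qquad c(n)=\pi\,\frac{e^{4\pi inq}-1}{\sin2\pi q},
$$
with $c(n)=2\pi in(-1)^{2q}$ if $2q\in\Z$. Then for $0<z<1$, with principal powers,
$$
(\QQ^{\bn}_{q,z}f)(x)=(\QQ_{q,z}f)(x)+\sum_kc(n_k)\,\tau_k^{2q-1}\,\beta_{\tau_k}(f)\,e^{\tau_kx}.
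$$
\end{proposition}

\begin{proof}
Only the functionals $\ell_k$ depend on the branch. Let $f=x^j$ and $s=2q+j$. If $\Re s<1$, then $\ell_k(f)-\Gamma(1-s)\tau_k^{s-1}$ is entire in $\tau_k$. So $n$ turns of $\tau_k$ increase $\ell_k(f)$ by
$$
\Gamma(1-s)(e^{2\pi ins}-1)\,\tau_k^{s-1}=c(n)\,\tau_k^{2q-1}\frac{(-\tau_k)^j}{\Gamma(2q+j)} .
$$
The increment and the right side are entire in $q$, so they agree for all $q$. For general $f$ we sum the Taylor series, which converges uniformly on $|x|\le\frac14$.
\end{proof}

\section{Continuation of the two-variable zeta functions}\label{s:cont}

Let $F(x)=\min\{\frac x{1-x},\frac{1-x}x\}$ be the Farey map and $G(x)=\{1/x\}$ the Gauss map. A word $\ba=(a_1,\dots,a_m)$ of positive integers determines the fixed point $x=[\overline{a_1,\dots,a_m}]$ of $G^m$. Put $|\ba|=a_1+\dots+a_m$ and $\mu_\ba=|(G^m)'(x)|^{1/2}$. Then $\mu_\ba$ is the larger eigenvalue of $\prod_i\left(\begin{smallmatrix}0&1\\1&a_i\end{smallmatrix}\right)$, and $\mu_\ba\le2^{|\ba|}$. The zeta functions are
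\begin{align}
Z(q,z)&=\exp\Big(-\sum_{n\ge1}\frac1n\sum_{\ba\in\mathbb N^{2n}}z^{|\ba|}\frac{\mu_\ba^{-2q}}{1-\mu_\ba^{-2}}\Big),\label{e:Z}\\
\zeta(q,z)&=\exp\Big(\sum_{n\ge1}\frac{z^n}n\sum_{F^n(x)=x}|(F^n)'(x)|^{-q}\Big).\nonumber
\end{align}
Both series converge for small $z$, locally uniformly in $q\in\C$. In formula (4.1) of the arXiv version of \cite{BI} the weight $z^{|\ba|}$ is printed as $z^n$. The determinant formula of that paper requires the weight used here.

\begin{theorem}\label{t:cont}
The determinants $D_\pm(q,z)=\det(1\mp\QQ_{q,z})$ are holomorphic on $\C\times\Sigma$, and their principal branches are holomorphic on $\C\times(\C\setminus[1,\infty))$. The formulas
\begin{equation}\label{e:det}
Z(q,z)=D_+(q,z)\,D_-(q,z),\qquad \zeta(q,z)=\frac{D_-(q+1,z)}{(1-z)\,D_+(q,z)}
\end{equation}
continue $Z$ holomorphically and $\zeta$ meromorphically to both domains.
\end{theorem}

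\begin{proof}
Holomorphy follows from Proposition \ref{p:dec}. For small $z$ we check \eqref{e:det} as in \cite{Ma,Is,BI}, starting from the fixed point formula
\begin{equation}\label{e:trace}
\tr(N_{a_1}\cdots N_{a_m})=\frac{\mu_\ba^{-2q}}{1-(-1)^m\mu_\ba^{-2}} .
\end{equation}
It gives the first identity at once. It also shows that the logarithm of $D_-(q+1,z)/D_+(q,z)$ is $\sum_m\frac1m\sum_{\ba\in\mathbb N^m}z^{|\ba|}\mu_\ba^{-2q}$. The fixed point $0$ of $F$ contributes $(1-z)^{-1}$ to $\zeta$. The other primitive periodic orbits of $F$ correspond to those of $G$, with the same multiplier and with period $|\ba|$. This gives the second identity.
\end{proof}

We now show that this continuation is optimal. Let $b(q)$ be the denominator of $2q$ if $2q\in\mathbb Q\setminus\Z$, and let $b(q)=0$ otherwise. Then $c(n)=c(n')$ if and only if $n-n'\in b(q)\Z$.

\begin{theorem}\label{t:surface}
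Fix $q\in\C$ and $\bn$, and let $r$ be the number of indices $k$ with $n_k\notin b(q)\Z$. As $z\to0^+$,
\begin{equation}\label{e:asym}
|D_\pm^{\bn}(q,z)|=z^{-3r+o(1)},\qquad \zeta^{\bn}(q,z)=1+\frac{2qr}{\log z}+O(|\log z|^{-3/2}).
\end{equation}
Consequently the following holds for $D_\pm(q,\cdot)$ and $Z(q,\cdot)$, and also for $\zeta(q,\cdot)$ if $q\ne0$.
\begin{itemize}
\item[(i)] The branches $\bn$ and $\bn'$ coincide if and only if $n_k-n'_k\in b(q)\Z$ for all $k$.
\item[(ii)] Every branch is ramified at $z=1$, and only the principal branch is holomorphic at $z=0$.
\end{itemize}
In particular none of these functions is algebraic, whereas $\zeta(0,z)=(1-2z)^{-1}$.
\end{theorem}

\begin{proof}
Write $z=e^{-W}$, so that $\tau_k=W-2\pi ik$, and let $e_t(x)=e^{tx}$. By Proposition \ref{p:mono},
\begin{equation}\label{e:minor}
D^{\bn}_\pm=D_\pm\cdot\det\Big[\delta_{jk}\mp c(n_j)\tau_j^{2q-1}\beta_{\tau_j}\big((1\mp\QQ_{q,z})^{-1}e_{\tau_k}\big)\Big],
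\end{equation}
where $j,k$ run over the $r$ indices with $c(n_k)\neq0$. Here $D_\pm=1+O(z)$.

We expand the resolvent in words. Each product $N_\ba=N_{a_1}\cdots N_{a_m}$ has the form
$$
(N_\ba f)(x)=(cx+d)^{-2q}f\Big(\frac{ax+b}{cx+d}\Big),\qquad ad-bc=(-1)^m,\quad 0\le b,c\le d\le2^{|\ba|}.
$$
The binomial series gives $\beta_s\big(x^j(1+\gamma x)^{-2q-j}\big)=e^{\gamma s}(-s)^j/\Gamma(2q+j)$. Since $\frac{ax+b}{cx+d}=\frac bd+\frac{(-1)^mx}{d(cx+d)}$, it follows that
$$
\beta_s(N_\ba e_t)=d^{-2q}e^{(bt+cs)/d}\,\II\Big(\frac{(-1)^{m+1}st}{d^2}\Big),\qquad \II(y)=\sum_{j\ge0}\frac{y^j}{j!\,\Gamma(2q+j)} .
$$
Here $\II(y)=y^{1/2-q}I_{2q-1}(2\sqrt y)$ is a Bessel function. Hence $|\II(y)|\le C(1+|y|)^Ce^{2\sqrt{|y|}}$, and for $|\arg y|\le1$
$$
\II(y)=\frac{y^{1/4-q}e^{2\sqrt y}}{2\sqrt\pi}A(\sqrt y),\qquad A(s)=1-\frac{\kappa(q)}s+O(s^{-2}),\qquad \kappa(q)=\frac{4(2q-1)^2-1}{16}.
$$
Thus $|\beta_{\tau_j}(N_\ba e_{\tau_k})|\le W^C4^{|q||\ba|}e^{4W}$. After multiplication by $z^{|\ba|}$, the words with $|\ba|\ge2$ contribute $O(W^Ce^{2W})$ in total. The empty word gives $\II(-\tau_j\tau_k)$, which obeys the same bound. Only the word $(1)$ remains, and for either sign the entries in \eqref{e:minor} are
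\begin{equation}\label{e:entries}
-c(n_j)\,\tau_j^{2q-1}e^W\,\II(\tau_j\tau_k)+O(W^Ce^{2W}).
\end{equation}

Put $\sqrt{\tau_j}=\sqrt W+\eta_j$, so that $\eta_j=-\pi ijW^{-1/2}+O(W^{-3/2})$. Uniformly for $|\eta|,|\eta'|\le1$,
$$
k_W(\eta,\eta'):=e^{2\eta\eta'}A\big((\sqrt W+\eta)(\sqrt W+\eta')\big)=\Big(1-\frac{\kappa(q)}W\Big)e^{2\eta\eta'}+O(W^{-3/2}).
$$
For a holomorphic kernel $k$, the quotient $\det[k(\eta_j,\eta_l)]/\prod_{j<l}(\eta_j-\eta_l)^2$ is a determinant of divided differences. These are $O(\sup|k|)$, and they tend to the Taylor coefficients of $k$ as the $\eta_j$ tend to $0$. For $e^{2\eta\eta'}$ the limit of the quotient is $\prod_{i<r}2^i/i!\neq0$. Therefore
$$
\det[k_W(\eta_j,\eta_l)]=\det[e^{2\eta_j\eta_l}]\Big(1-\frac{r\kappa(q)}W+O(W^{-3/2})\Big),\qquad |\det[e^{2\eta_j\eta_l}]|\asymp W^{-r(r-1)/2}.
$$
The error terms in \eqref{e:entries} change the determinant by $O(W^Ce^{(3r-1)W})$. We conclude that
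$$
D_\pm^{\bn}=\Xi\cdot\Big(1-\frac{r\kappa(q)}W+O(W^{-3/2})\Big),\qquad \Xi=\det\big[e^{2\sqrt{\tau_j\tau_l}}\big]\prod_j\frac{-c(n_j)e^W}{2\sqrt{\pi\tau_j}},
$$
with $|\Xi|=e^{3rW+O(\log W)}$. The factor $\Xi$ does not depend on the sign and is invariant under $q\mapsto q+1$. Since $\kappa(q+1)-\kappa(q)=2q$, this proves \eqref{e:asym}.

By \eqref{e:asym}, a branch with $r>0$ is not holomorphic at $0$. If the branches $\bn$ and $\bn'$ coincide, continue both along a loop in the $w$-plane with winding numbers $-\bn'$. Then the branch $\bn-\bn'$ coincides with the principal one, so it has $r=0$. The converse follows from Proposition \ref{p:mono}, and (i) is proved. A turn around $z=1$ changes $n_0$ by $1$, and $b(q)\neq1$, which completes (ii). By (i) there are infinitely many branches, so the functions are not algebraic. Finally, $F^n$ has $2^n$ fixed points, which gives $\zeta(0,z)$.
\end{proof}

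\section{Growth of the Fredholm determinants}\label{s:growth}

In this section $z$ lies in a compact set $\Sigma_0\subset\Sigma$, on which the constants may depend. We assume $|q|\ge3$. By complex conjugation of $(q,z)$ we may also assume $\Im q\ge0$. Put
$$
T=\Im q,\qquad \xi=\max(\Re q,0),\qquad \sigma=\max(-\Re q,0),\qquad \varphi(x)=2\max(\arg(1+x),0),
$$
and define
$$
\tilde f(x)=|f(x)|\,|1+x|^{2\xi}e^{-T\varphi(x)},\qquad \|f\|_q^2=\int_\Omega\tilde f^{\,2}.
$$
This norm is equivalent to that of $\HH$ within a factor $e^{C|q|}$, so the determinants are unchanged. From now on $s_j$ denotes the singular values of $\QQ_{q,z}$ for $\|\cdot\|_q$. The logarithm of the weight is Lipschitz with constant $C|q|$. The mean value inequality on discs of radius $\asymp1/|q|$ therefore gives, on each compact subset of $\Omega$,
\begin{equation}\label{e:point}
\tilde f\le C|q|\,\|f\|_q .
\end{equation}

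\begin{lemma}\label{l:weight}
Let $\rho_n=\sup_{x\in\Omega}\big|\frac{x+1}{x+n+1}\big|$, so that $\rho_n\le\rho_1<1$ and $\rho_n\to0$. For $x\in\Omega$ and $y_n=1/(x+n)$,
$$
\widetilde{N_nf}(x)\le\rho_n^{2\xi}\,|y_n|^{-2\sigma}\,\tilde f(y_n).
$$
\end{lemma}

\begin{proof}
We have $|u^{-2q}|=|u|^{2\sigma-2\xi}e^{2T\arg u}$ and $(x+n)(1+y_n)=x+n+1$. So it suffices to show that $2\arg(x+n)+\varphi(y_n)\le\varphi(x)$. If $\Im x\ge0$, then $\varphi(y_n)=0$ and $\arg(x+n)\le\arg(x+1)$. If $\Im x<0$, the left side equals $2\arg(x+n+1)<0$.
\end{proof}

\begin{proposition}\label{p:global}
(i) $\log|D_\pm(q,z)|\le C(1+|q|^2)$ for all $q\in\C$.

\noindent (ii) For each $\eps>0$, $D_\pm(q,z)\to1$ as $q\to\infty$ with $\Re q\ge\eps|q|$.
\end{proposition}

\begin{proof}
First take $K=K_0$ and $m=\lceil|q|\rceil$ in \eqref{e:dec}. The points $u$ in \eqref{e:rem} and on the paths defining $\ell_k$ have bounded argument and $|u|\ge|q|$. Thus for each $\delta>0$
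$$
|u^{-2q}|\le e^{C|q|}|q|^{-2\Re q}(|u|/|q|)^{2|q|}\le e^{C_\delta|q|+\delta|u|}|q|^{-2\Re q}.
$$
For small $\delta$ the factor $e^{\delta|u|}$ is absorbed by the decaying exponentials in \eqref{e:rem} and \eqref{e:F}, at a cost $e^{C|q|}$. Hence
\begin{equation}\label{e:tail}
\tn{\FF+\RR}\le e^{C|q|}|q|^{-2\Re q}.
\end{equation}
Adding the terms with $n\le m$ and using \eqref{e:sv}, we get
\begin{equation}\label{e:crude}
s_j\le e^{C|q|\log|q|}\,\theta^j .
\end{equation}

Suppose that $\xi\ge\eps|q|$. By Lemma \ref{l:weight}, \eqref{e:point} and \eqref{e:tail},
$$
s_1\le C|q|\sum_{n\le m}|z|^n\rho_n^{2\xi}+e^{C|q|}|q|^{-2\xi}.
$$
Choose a fixed $n_1$ such that $\max(1,|z|)\rho_{n}^{2\eps}\le\frac12$ for $n\ge n_1$, and split the sum there. This gives $s_1\le e^{-c|q|}$ for large $q$, with $c>0$. Together with \eqref{e:crude} it shows that $\sum s_j\to0$, which proves (ii).

For (i) take $m=3$ and $K_0\le K\le|q|$. By \eqref{e:rem},
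$$
\tn\RR\le e^{C|q|}\sup_{v\ge0}e^{-Kv}(6+v)^{2|q|}\le e^{C|q|}(|q|/K)^{2|q|}.
$$
The three terms $z^nN_n$ obey the same bound. So $s_{2K+1+j}\le e^{C|q|}(|q|/K)^{2|q|}\theta^j$ for $j\ge1$. We use \eqref{e:crude} for the first $2K_0+1$ singular values. Next we use the last bound with $j=1,2$ for each $K$, and finally with $K=\lfloor|q|\rfloor$ and all $j$. As $\sum_{K\le|q|}\log(|q|/K)\le|q|$, we obtain $\sum_j\log(1+s_j)\le C|q|^2$.
\end{proof}

To find the exact constant near the imaginary axis we need a precise count of dimensions. In the variable $v=\log(1+y)$ the weight is that of a band-limited function, so it is natural to prescribe zeros at the sampling points $\pi\Z/T$.

\begin{lemma}\label{l:sample}
Let $T$ be large, $|\Re q|\le5\sqrt T$, $0<r\le1$ and $\lambda\ge1$. There is a closed subspace of $\HH$ of codimension at most $\frac T\pi\log(1+r)+C\lambda\log T$ on which
$$
\tilde f(y)\le CTe^{-\lambda}\|f\|_q\qquad\text{for all } y\in\Omega_0 \text{ with } |y|\le r .
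$$
\end{lemma}

\begin{proof}
Let $\|f\|_q=1$ and $a=\log(1+r)$. The map $y=e^v-1$ sends the rectangle $\mathsf R=[-0.05,\log2+0.05]\times[-0.6,0.6]$ onto a compact subset of $\Omega$. The points $y$ of the statement come from $\mathsf S=[0,a]\times[-\frac\pi6,\frac\pi6]$. Put
$$
g(v)=e^{(2\xi+iT)v}f(e^v-1),\qquad \psi(v)=\frac{g(v)}{\sin Tv}.
$$
Then $|g(v)|=\tilde f(y)e^{T|\Im v|}$, and so $\tilde f(y)\le|\psi(v)|$. By \eqref{e:point}, $|\psi|\le CT$ on $\mathsf R$ outside the discs of radius $1/T$ centred at the points of $\pi\Z/T$.

We require $g$ to vanish at the points of $\pi\Z/T$ in $[-4/T,a+4/T]$. These are at most $Ta/\pi+4$ linear conditions. By the maximum principle, $|\psi|\le CT$ also in the corresponding discs. For $v\in\mathsf S$ let $d(v)=1/T+\min(|v|,|v-a|)\le1$. The remaining discs are at distance at least $d(v)/2$ from $v$. Hence $\psi$ is holomorphic and bounded by $CT$ on the disc of centre $v$ and radius $d(v)/30$, which lies in $\mathsf R$.

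We can cover $\mathsf S$ by $O(\log T)$ discs with centres $v_i\in\mathsf S$ and radii $d(v_i)/90$, since a bounded number suffices for each dyadic range of $d$. We require $\psi$ to vanish to order $\lceil\lambda\rceil$ at every $v_i$. The Schwarz lemma then gives $|\psi|\le CT3^{-\lambda}$ on $\mathsf S$.
\end{proof}

\begin{proposition}\label{p:sharp}
If $T=\Im q\ge3$ and $|\Re q|\le5\sqrt T$, then
$$
\log|D_\pm(q,z)|\le\frac\pi6\,T\max(-\Re q,0)+CT\log^3T .
$$
\end{proposition}

\begin{proof}
We may assume that $T$ is large. Put $\Lambda=\sqrt T\log T$, and use \eqref{e:dec} with $K_0\le K\le\sqrt T$ and $m=\lceil4T/K\rceil$. For $m\le\Re u\le m+3$ we have
$$
2T|\arg u|\le\tfrac12K|\Im u|,\qquad T\varphi(1/u)\le K,\qquad e^{-K|\Im u|/2}|u|^{2\sigma}\le e^{C\Lambda}.
$$
So \eqref{e:rem} and Lemma \ref{l:weight} give, for $f\in\ker\FF$ and $x\in\Omega$,
\begin{equation}\label{e:key}
\widetilde{\QQ_{q,z}f}(x)\le\sum_{n\le m}|z|^n|y_n|^{-2\sigma}\tilde f(y_n)+e^{C(T/K+\Lambda)}\sup_{y\in\Omega_0,\ |y|\le1/m}\tilde f(y).
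\end{equation}
Every coefficient in \eqref{e:key} is at most $e^{C(T/K+\Lambda)}$. By \eqref{e:point}, $\log s_{2K+2}\le C(T/K+\Lambda)$. Thus $\log(1+s_j)\le C(T/j+\Lambda)$ for $j>2K_0+1$. With \eqref{e:crude} this gives, for all $J\le T$,
\begin{equation}\label{e:first}
\sum_{j\le J}\log(1+s_j)\le C(T\log T+J\Lambda).
\end{equation}

Now fix $K=\lfloor\sqrt T\rfloor$ and let $T^{-1/2}\le r\le1$. Intersect $\ker\FF$ with the subspace of Lemma \ref{l:sample}, with $\lambda$ a large multiple of $\Lambda$. On this intersection the last term of \eqref{e:key} and the terms with $|y_n|\le r$ add up to at most $\|f\|_q$. The other terms have $n\le1/r+1$, so their coefficients are at most $e^{C/r}r^{-2\sigma}$. Hence there is an integer $J_0=O(\Lambda\log T)$ such that
\begin{equation}\label{e:level}
s_j\le T^Ce^{C/r}r^{-2\sigma}\qquad\text{for } j>J_0+\frac T\pi\log(1+r).
\end{equation}

Apply \eqref{e:level} with $j=J_0+l+1$ and $r=e^{\pi l/T}-1$, for the integers $l$ with $\sqrt T\le l\le\frac T\pi\log2$. The contribution of these indices to $\sum\log(1+s_j)$ is at most
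$$
\frac{2\sigma T}\pi\int_0^1\frac{\log(1/r)}{1+r}\,dr+CT\log T=\frac\pi6\,\sigma T+CT\log T .
$$
By \eqref{e:first} the smaller indices contribute $O(T\log^3T)$. For the larger indices we have both $s_j\le T^C$, by \eqref{e:level} with $r=1$, and \eqref{e:crude}. So they contribute $O(T\log^2T)$.
\end{proof}

\section{Negative integer temperatures}\label{s:neg}

\begin{proposition}\label{p:lower}
There is an absolute constant $c_0>0$ with the following property. If $z\in\Sigma$ does not lie above $-1$, then $\log|D_\pm(-n,z)|\ge c_0n^2$ for all sufficiently large integers $n$.
\end{proposition}

\begin{proof}
\emph{Reduction to polynomials.} Let $V$ be the space of polynomials of degree at most $2n$. On $V$ define
$$
Rf(x)=f(x+1),\qquad Jf(x)=x^{2n}f(1/x),\qquad Sf(x)=x^{2n}f(-1/x),\qquad L=JRJ .
$$
For $q=-n$ the space $V$ is invariant under $N_a$, and $N_a=JL^a$ on $V$. The eigenvalues of $N_{a_1}\cdots N_{a_m}$ on $V$ are $(-1)^{mj}\mu_\ba^{2n-2j}$ for $0\le j\le2n$. So the trace \eqref{e:trace} at $q=-n$ equals the trace on $V$ plus $(-1)^m$ times the trace at $q=n+1$. Hence $D_\pm(-n,z)=\det(1\mp\QQ_{-n,z}|_V)\,D_\mp(n+1,z)$ for small $z$.

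On $V$ we have $(1\mp\QQ_{-n,z})(1-zL)=1-z(1\pm J)L$, and $L$ is unipotent. The operator $(1\pm J)L$ maps $V$ into $V^\pm=\ker(J\mp1)$, where it equals $L+R$. Therefore
\begin{equation}\label{e:factor}
D_\pm(-n,z)=(1-z)^{-2n-1}\det\big(1-z(L+R)|_{V^\pm}\big)\,D_\mp(n+1,z).
\end{equation}
By continuation this holds on $\Sigma$. The last factor tends to $1$ by Proposition \ref{p:global}(ii).

\emph{An Ihara--Bass formula.} The operator $U=RS$ is induced by $x\mapsto-1/(x+1)$. One checks that $U^3=1$, $R=US$, $L=U^2S$ and $JUJ=U^2$. So the projection $\Pi=\frac13(1+U+U^2)$ commutes with $J$, as does $S$, and $L+R=(3\Pi-1)S$. Let $d=\dim\Pi V^\pm$. From $S(1+zS)^{-1}=(S-z)/(1-z^2)$ we obtain
\begin{equation}\label{e:bass}
\det\big(1-z(L+R)|_{V^\pm}\big)=\frac{\det(1+zS|_{V^\pm})}{(1-z^2)^{d}}\,\det\big(1+2z^2-3z\,\Pi S|_{\Pi V^\pm}\big).
\end{equation}

Give $V$ the scalar product with orthonormal basis
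$$
\epsilon_k=\binom{2n}{n+k}^{1/2}(x+i)^{n+k}(x-i)^{n-k},\qquad |k|\le n .
$$
Let $Xf=\frac12(1-x^2)f'+nxf$. With $\alpha_k=(n(n+1)-k(k+1))^{1/2}$ we have
$$
S\epsilon_k=(-1)^k\epsilon_k,\qquad J\epsilon_k=(-1)^k\epsilon_{-k},\qquad X\epsilon_k=\tfrac i2(\alpha_{k-1}\epsilon_{k-1}-\alpha_k\epsilon_{k+1}).
$$
Thus $X$ is a standard angular momentum matrix of spin $n$. It is self-adjoint of norm $n$, it commutes with $J$, and $SXS=-X$. The Casimir relation gives $X^2\le B^2$, where $B\epsilon_k=B_k\epsilon_k$ and $B_k=(n(n+1)-k^2)^{1/2}$.

The group $e^{tX}$ is induced by the hyperbolic translations along the unit circle. This geodesic contains both $i$ and the fixed point $e^{2\pi i/3}$ of $x\mapsto-1/(x+1)$. So $e^{tX}Ue^{-tX}$ is induced by a rotation of order three about $i$, for some real $t\ne0$ independent of $n$. Changing the sign of $X$ if necessary, we take $t>0$. Then $\Pi=e^{-tX}\Pi_0e^{tX}$, where $\Pi_0$ is the orthogonal projection onto the span of the $\epsilon_k$ with $3\mid k$. Consequently $\Pi S|_{\Pi V^\pm}$ is conjugate to $PS$, where
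$$
P=\Pi_0e^{2tX}\Pi_0\quad\text{on } \Pi_0V^\pm .
$$
We claim that, for an absolute constant $c>0$ and large $n$,
\begin{equation}\label{e:claim}
P\ge c\sqrt n,\qquad \log\det P\ge cn^2 .
\end{equation}
By the first inequality, the last determinant in \eqref{e:bass} has modulus at least $|z|^d\det P$ for large $n$. Since $z\neq0,\pm1$, all other factors in \eqref{e:factor} and \eqref{e:bass} have modulus $e^{O(n)}$. So the proposition follows from \eqref{e:claim}.

\emph{The smallest eigenvalue of $P$.} Let $f$ be a unit vector in the range of $\Pi_0$. Then $\langle Xf,f\rangle=0$. As $e^{2ty}\ge t(y+|y|)$ for real $y$, we get $\langle Pf,f\rangle\ge t\langle|X|f,f\rangle$. The square root is operator monotone, so $|X|\le B$. Equivalently $|X|^{1/2}B^{-1}|X|^{1/2}\le1$, and hence $XB^{-1}X\le|X|$. The vectors $X\epsilon_k$ with $3\mid k$ have disjoint supports in our basis. For $0\le k\le n$ we have $\alpha_{k-1}^2\ge2n$ and $B_{k-1}^2\le2\alpha_{k-1}^2$, so
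$$
\langle B^{-1}X\epsilon_k,X\epsilon_k\rangle\ge\frac{\alpha_{k-1}^2}{4B_{k-1}}\ge\frac{\sqrt n}4 .
$$
The case $k<0$ is symmetric. Thus $P\ge t\sqrt n/4$.

\emph{The determinant of $P$.} Let $E$ be the compression to $\Pi_0V^\pm$ of the spectral projection of $X$ for the interval $[n/2,n]$. The vectors $f_k=(\epsilon_k\pm J\epsilon_k)/\sqrt2$ with $3\mid k$ and $3\le k\le n/2$ are orthonormal in $\Pi_0V^\pm$, and $\|Xf_k\|^2=\frac12B_k^2\ge\frac38n^2$. The spectral measure of $X$ for $f_k$ is supported in $[-n,n]$. It is symmetric, because $f_k$ is an eigenvector of $S$. It therefore gives mass at least $\frac12(\frac38-\frac14)=\frac1{16}$ to $[n/2,n]$. Hence $\tr E\ge\lfloor n/6\rfloor/16$.

For large $n$ we have $P\ge1$ and $P\ge e^{tn}E$. Since $0\le E\le1$, concavity of the logarithm gives
$$
\log\det P\ge\log\det\tfrac12(1+e^{tn}E)\ge tn\tr E-d\log2 .
$$
This proves \eqref{e:claim}.
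\end{proof}

\section{Distribution of the zeros}\label{s:zeros}

Zeros are counted with multiplicity. Those of $D_\pm(\cdot,z)$ are the values of $q$ for which $\QQ_{q,z}$ has the eigenvalue $\pm1$.

\begin{theorem}\label{t:sector}
Let $z\in\Sigma$ not lie above $-1$. Each of the functions $D_\pm(\cdot,z)$ and $Z(\cdot,z)$ is entire of order two and of finite positive type. There are $c,C,\delta>0$ such that, for all large $R$, each has at most $CR^2$ zeros in $|q|\le R$, and at least $cR^2$ of these satisfy
$$
\frac\pi2+\delta<\arg q<\pi-\delta .
$$
\end{theorem}

\begin{proof}
The order, the type and the upper bound follow from Propositions \ref{p:global} and \ref{p:lower} and Jensen's formula. For the lower bound consider the subharmonic functions $u_R(q)=R^{-2}\log|D_\pm(Rq,z)|$. They are locally uniformly bounded above, and they tend to $0$ for $\Re q>0$. By \cite[Theorem 4.1.9]{Ho}, every sequence $R\to\infty$ has a subsequence along which $u_R$ converges in $L^1_{\rm loc}$ to a subharmonic function $u$, with $\limsup\sup_Ku_R\le\sup_Ku$ for compact $K$. By the two propositions and upper semicontinuity,
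$$
u(q)\le C|q|^2,\qquad u(ir)\ge0,\qquad u(-r)\ge c_0r^2\qquad(r\ge0).
$$
In particular $u(0)=0$. So the mean of $|u|$ on $|q|=r$ is $O(r^2)$, and so is the mass of the measure $\Delta u$ in $|q|\le r$. All these constants are the same for every limit $u$.

We use a smooth form of Carleman's formula. Write the second quadrant as $q=ire^{i\vartheta}$ with $0\le\vartheta\le\frac\pi2$. Fix a smooth function $\eta\ge0$ of integral $1$ supported in $[-2,-1]$. For $\lambda\ge1$ put
$$
\chi(q)=r^{-2}\,\eta\Big(\frac{\log r}\lambda\Big)\sin2\vartheta
$$
in the quadrant, and $\chi=0$ elsewhere. Inside the quadrant $\Delta\chi=r^{-4}(\lambda^{-2}\eta''-4\lambda^{-1}\eta')\sin2\vartheta$, and the integral of this against $u$ is $O(1)$. In addition $\Delta\chi$ contains the positive measure $2r^{-3}\eta\,dr$ on each of the two boundary rays. Green's formula, applied to mollifications decreasing to $u$, gives
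$$
\int\chi\,\Delta u\ge2c_0\lambda-C .
$$
The part of the integral where $\vartheta\le\delta$ or $\vartheta\ge\frac\pi2-\delta$ is at most $C\delta\lambda$. We fix $\delta$ small and $\lambda$ large, so that the remaining part is at least $1$. Since $\chi\le Ce^{4\lambda}$, the measure $\Delta u$ gives mass at least $c'>0$ to the open set $\{0<r<1,\ \delta<\vartheta<\frac\pi2-\delta\}$, with $c'$ independent of $u$. Finally, $\frac{R^2}{2\pi}\Delta u_R$ is the counting measure of the rescaled zeros, and $\Delta u_R\to\Delta u$ weakly. This proves the lower bound.
\end{proof}

\begin{corollary}
Let $z,z'\in\Sigma$, with $z$ not above $-1$. There is no identity $Z(q,z)=\Psi(q)Z(1-q,z')$ in which $\Psi$ is meromorphic and has $o(R^2)$ non-real zeros in $|q|\le R$.
\end{corollary}

\begin{proof}
By Proposition \ref{p:global}(ii), $Z(1-q,z')\to1$ in the sector of Theorem \ref{t:sector}.
\end{proof}

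The value $z=-1$ behaves differently. Every hyperbolic conjugacy class of $PSL(2,\Z)$ is represented by a word in $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, unique up to cyclic permutation (see \cite{Se}). If its successive exponents are $\ba=(a_1,\dots,a_{2n})$, then its norm is $\mu_\ba^2$. So by \eqref{e:Z} the principal branch $Z_*(q)=Z(q,-1)$ is the Selberg zeta function twisted by the character which equals $-1$ on both matrices.

This character is non-trivial at the cusp, so the functional equation of $Z_*$ (see \cite[Chapter 10]{He} or \cite{Ve}) has no scattering term. It reads
$$
\frac{Z_*'}{Z_*}(s)+\frac{Z_*'}{Z_*}(1-s)=\frac\pi3\Big(s-\frac12\Big)\tan\pi\Big(s-\frac12\Big)+O(1)\qquad(\Im s\ge1),
$$
where $\pi/3$ is the area of the modular surface and $O(1)$ collects the elliptic and parabolic terms. Also $\log Z_*$ is bounded for $\Re s\ge2$, and $Z_*(\bar s)=\overline{Z_*(s)}$. Integrating, we find that for $|\Re q|\ge2$ and $\Im q\ge1$
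\begin{equation}\label{e:model}
\log|Z_*(q)|=2M(q)+O(|q|),\qquad M(q):=\frac\pi6\,\Im q\,\max(-\Re q,0).
\end{equation}
Thus the constant $\pi/6$ in Proposition \ref{p:sharp} is attained.

\begin{theorem}\label{t:weyl}
There is a polar set $\mathcal E\subset\Sigma$, not containing the point $-1$ of the principal branch, such that the following holds for $z\notin\mathcal E$. The number of zeros of $D_\pm(\cdot,z)$ with $(\Re q)^2\le\Im q\le T$ is
$$
\frac{T^2}{24}+O(T^{3/2}\log^5T),
$$
and the sum of $|\Re q|$ over these zeros is $O(T^2\log^5T)$. In particular $Z(\cdot,z)$ has $T^2/12+O(T^{3/2}\log^5T)$ zeros in this region. The implied constants depend on $z$.
\end{theorem}

\begin{proof}
A countable union of polar sets is polar. So we may work in a relatively compact domain $\Sigma_1\subset\Sigma$ containing the point $-1$ of the principal branch. For large $H=2^l$ let
$$
\mathsf B_H=\{|\Re q|\le3\sqrt H,\ H/2\le\Im q\le3H\}.
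$$
By Proposition \ref{p:sharp} we can choose $C_1$ such that
$$
v_\pm(q,z)=M(q)+C_1H\log^3H-\log|D_\pm(q,z)|\ge0
$$
for $z\in\Sigma_1$ and $q$ within distance $10$ of $\mathsf B_H$. Then
$$
V_l(z)=\frac1{H^{5/2}\log^3H}\int_{\mathsf B_H}(v_++v_-)(q,z)\,dA(q)
$$
is non-negative and superharmonic in $\Sigma_1$. Here $dA$ is the area measure.

We claim that $V_l(-1)$ is bounded. Where $|\Re q|\ge2$, \eqref{e:model} shows that the integrand is $O(H\log^3H)$. The rest of $\mathsf B_H$ is covered by $O(H)$ discs of radius $5$ with centres on $\Re q=2$. On each of them $M=O(H)$, and the mean of $-\log|Z_*|$ is at most its value at the centre, which is $O(1)$. As $\mathsf B_H$ has area $O(H^{3/2})$, the claim follows.

The series $\sum_ll^{-2}V_l$ is therefore finite at $-1$. Being an increasing limit of superharmonic functions, it is superharmonic, and so it is finite outside a polar set \cite{Ra}. Fix a point $z$ where it is finite. Then $V_l(z)=O(l^2)$, and $u=\log|D_\pm(\cdot,z)|$ satisfies
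\begin{equation}\label{e:L1}
\int_{\mathsf B_H}|u-M|\,dA\le CH^{5/2}\log^5H .
\end{equation}

Let $\nu=\frac1{2\pi}\Delta u$ be the counting measure of the zeros. The measure $\frac1{2\pi}\Delta M$ is $\frac t{12}\,dt$ on the half-line $q=it$. If $\chi$ is smooth and supported in $\mathsf B_H$, with $|\Delta\chi|\le C/H$, then \eqref{e:L1} gives
$$
\int\chi\,d\nu=\int\chi(it)\,\frac t{12}\,dt+O(H^{3/2}\log^5H).
$$
Let $H<T\le2H$. The indicator function of $\{H<\Im q\le T,\ (\Re q)^2\le\Im q\}$ has a majorant and a minorant of this kind, obtained by smoothing rectangles at scale $\sqrt H$. On the imaginary axis they differ only on intervals of length $O(\sqrt H)$. So this set contains $(T^2-H^2)/24+O(H^{3/2}\log^5H)$ zeros. Summing over dyadic $H$ proves the first assertion.

For the second, let $\chi$ be such a majorant, with $|\nabla\chi|\le CH^{-1/2}$, and let $\psi(x)=\sqrt{1+x^2}$. Then $\Delta(\psi(\Re q)\chi)=\psi''\chi+O(H^{-1/2})$, where $\psi''\ge0$ has integral $2$. Using $u-M\le C_1H\log^3H$ for the term $\psi''\chi$ and \eqref{e:L1} for the remainder, we obtain
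$$
2\pi\int\psi\chi\,d\nu=\int\psi\chi\,\Delta M+\int(u-M)\,\Delta(\psi\chi)\,dA\le CH^2\log^5H .
$$
Summing over dyadic $H$ completes the proof.
\end{proof}

\subsection{Remarks on the exceptional values of $z$}

Polar sets have Hausdorff dimension zero. Theorem \ref{t:weyl} therefore applies to almost every real $z<1$ and to almost every $z$ on the unit circle. For these $z$, all but $O(T^2/\log T)$ of the zeros it counts satisfy $|\Re q|\le\log^6T$. Our argument does not show that $\mathcal E$ is empty. To remove it one would need, for each individual $z$, a lower bound matching Proposition \ref{p:sharp} in the mean.

The exclusion of $z=-1$ in Theorem \ref{t:sector} is necessary, since by the functional equation $Z_*$ has only finitely many zeros in the sector. Finally, \eqref{e:det} and Proposition \ref{p:global} show that $\zeta(\cdot,z)$ has $O(R^2)$ zeros and poles in $|q|\le R$. We claim no matching lower bound for $\zeta$, because we have not excluded cancellations between $D_-(q+1,z)$ and $D_+(q,z)$.

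\end{document}
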